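# Classical solutions and the sharp spectral condition for the singular HJB equation of Bertucci, Lasry and Lions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_t\phi-\Delta\phi+\frac12\langle A\nabla\phi,\nabla\phi\rangle=0$ on a Hilbert space, where $A^{-1}$ is trace class and $A$ has eigenvalues $\lambda_i$. For every continuous, coercive, weakly lower semicontinuous datum, we show that the Cauchy problem has a classical solution bounded below if and only if $\sum\lambda_i^{-1}\log(1+\lambda_i)<\infty$. This solution is unique. No convexity, smoothness or upper growth bound is required of the datum. When the series diverges and the datum grows at least logarithmically, the problem becomes well posed after an explicit renormalisation.

## 1. Previous results and new results

Let $(H,|\cdot|)$ be a real Hilbert space with orthonormal basis $(e_i)_{i\ge1}$, and let $Ae_i=\lambda_ie_i$ with $0<\lambda_1\le\lambda_2\le\cdots$. Bertucci, Lasry and Lions [1] were led by a storage model to the equation
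$$\partial_t\phi-\Delta\phi+\tfrac12\langle A\nabla\phi,\nabla\phi\rangle=0 \tag{HJ}$$
with initial datum $g$. Call $g$ *coercive* if $g(x)\to\infty$ as $|x|\to\infty$. Their main result (Theorems 3–5 of the arXiv version) assumes
$$\sum_i\lambda_i^{-1}\log(1+\lambda_i)<\infty, \tag{L}$$
and that $g$ is coercive, convex, and a uniform limit of convex $C^{1,1}$ functions. In particular, $g$ grows at most quadratically. They obtain a solution of viscosity type, unique among those that lie between the Lax–Oleinik solution $\psi$ and $\psi+\omega(t)$, where $\omega(0+)=0$. They observe that (L) is needed in their explicit quadratic solution.

To my knowledge this is the best previous result on (HJ). The results on quadratic Hamiltonians in [2, 3] require the control to act boundedly through the noise, which fails here. The $C^{1,1}$ theory of [4] and the viscosity theory of [5] require a cost that is continuous on a space carrying the noise. Here the uncontrolled state almost surely lies outside the domain $H$ of $g$.

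### Setting

Put $q_i=1/\lambda_i$ and $S_d=\sum_{i>d}q_i$. **Throughout, we assume $S:=S_0<\infty$.** Define
$$\|x\|^2=\sum q_ix_i^2,\qquad \|p\|_*^2=\sum\lambda_ip_i^2,\qquad |x|_t^2=\sum\frac{x_i^2}{1+\lambda_it}.$$
The first two norms define Hilbert spaces $E$ and $E^*$, in duality, with $E^*\subset H\subset E$. The map $A:E^*\to E$ is an isometry. Let $\Pi_N$ be the projection onto $H_N=\operatorname{span}(e_1,\dots,e_N)$, and let $\Pi_\infty$ be the identity. Put
$$\ell_i(t)=\log(1+\lambda_it),\quad \kappa_N(t)=\sum_{i\le N}q_i\ell_i(t),\quad \gamma(t)=\sum_i\frac1{1+\lambda_it},\quad \Lambda_t(x)=\log(1+|x|_t^2).$$
For any $t>0$, condition (L) is equivalent to $\kappa_\infty(t)<\infty$.

A function $g:H\to\mathbb R$ is **admissible** if it is continuous, coercive and weakly sequentially lower semicontinuous. Such a $g$ is bounded below and has weakly compact sublevel sets. We set $g=+\infty$ outside $H$. It is then lower semicontinuous on $E$ and on $\mathbb R^{\mathbb N}$.

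A function $u\in C^1((0,\infty)\times E)$ is **regular** if it is twice Fréchet differentiable along $H$, and its Hessian $D^2u(t,x)$ is trace class on $H$ and continuous in $(t,x)$ for the trace norm $\|\cdot\|_1$. Every term of (HJ) then has its classical meaning.

*Convergence in $C^{1,2}$* means convergence of $(u,\partial_tu,\nabla u,D^2u)$, uniformly on compact subsets of $(0,\infty)\times E$, with gradients measured in $\|\cdot\|_*$ and Hessians in $\|\cdot\|_1$. A *strip* is a set $(0,T]\times E$.

We use the following initial conditions.

- **(I1)** $\liminf u(t_n,x_n)\ge g(x)$ whenever $t_n\to0$ and $x_n\to x$ in $E$.
- **(I2)** $u(t,x)\to g(x)$ as $t\to0$, for each $x\in H$.
- **(I2⁺)** $u(t_n,x_n)\to g(x)$ whenever $x\in H$, $t_n\to0$ and $|x_n-x|_{t_n}\to0$.

Condition (I2⁺) implies (I2) and continuity on $[0,\infty)\times H$. Section 7 shows that uniqueness fails without (I1).

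The *Galerkin solution* $\phi^N$ is the classical solution of (HJ) on $H_N$ that is bounded below on strips and continuous up to $t=0$, with datum $g|_{H_N}$. Its existence and uniqueness are the finite-dimensional case of Theorem 1. Functions on $H_N$ are extended to $E$ by composition with $\Pi_N$.

### Results

**Theorem 1 (well-posedness).** *Assume (L), and let $g$ be admissible. There is exactly one regular solution $\phi$ of (HJ) that is bounded below on strips and satisfies (I1) and (I2). It satisfies (I2⁺), and $\phi^N\to\phi$ in $C^{1,2}$. Moreover,*
$$\phi(t,x)=\inf_\alpha\mathbb E\Big[\tfrac12\int_0^t\|\alpha_s\|^2ds+g\Big(x+\int_0^t\alpha_sds+\sqrt2W_t\Big)\Big], \tag{1}$$
*the infimum being over the controls of Section 2. With $m=\inf g$,*
$$\|\nabla\phi\|_*^2\le\frac{2(\phi-m)}t,\qquad D^2\phi\le\frac{A^{-1}}t,\qquad -\frac{(\sqrt S+\sqrt{\phi-m})^2}{t}\le\partial_t\phi\le\Delta\phi\le\frac St. \tag{2}$$

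All data allowed in [1] are admissible. So are $|x|^4$, $e^{|x|^2}$, $|x|^{1/2}$ and $\min(|x-a|^2,|x-b|^2)$. The solution in [1] is obtained from Galerkin limits and uniform approximation of $g$. By (1) it coincides with ours, and so it is classical.

**Theorem 2 (necessity of (L)).** *Suppose (L) fails, and let $g$ be any admissible datum. No regular solution of (HJ) is bounded below on strips and satisfies (I1). Moreover, $\phi^N(t,x)\to+\infty$ for all $t>0$ and $x\in E$.*

**Theorem 3 (renormalisation).** *Do not assume (L). Let $g$ be admissible, with*
$$\liminf_{|x|\to\infty}g(x)/\log|x|>0. \tag{G}$$
*Then $\phi^N-\kappa_N$ converges in $C^{1,2}$. The limit is the unique regular solution of*
$$\partial_tu-\Delta u+\tfrac12\|\nabla u\|_*^2=-\gamma(t) \tag{R}$$
*that satisfies (I1), (I2⁺) and, on each strip, a bound $u(t,x)\ge c\Lambda_t(x)-C$ with $c>0$.*

In particular the gradients $\nabla\phi^N$, which are the prices of the storage model, converge even when the values diverge. An example is $\lambda_i=i\log^2(i+1)$. The condition $S<\infty$ cannot be weakened. Indeed, for $g=\frac12|x|^2$ the limit is $\frac12|x|_t^2$, whose Hessian is trace class only if $S<\infty$.

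**Theorem 4 (relaxation).** *Let $g$ be coercive and uniformly continuous on bounded sets. Its weakly sequentially lower semicontinuous envelope $\bar g$ is admissible. Under (L), $\phi^N$ converges in $C^{1,2}$ to the solution of Theorem 1 with datum $\bar g$. Under (G), $\phi^N-\kappa_N$ converges in $C^{1,2}$ to the solution of Theorem 3 with datum $\bar g$.*

For such data, weak lower semicontinuity is therefore necessary for the limit to attain $g$.

The Galerkin scheme, the quadratic solution and the upper Hessian bound come from [1]. The bounds (2) are analogues of the heat equation estimates of Li–Yau and Hamilton [6, 7]. Two further tools replace convexity: conditioning a control on an event (Section 2), and a compactness argument for Hessians (Section 4).

## 2. Controls

Except in the proof of Theorem 2, we add a constant to $g$ and work in one of two cases.

- **Case L:** (L) holds, $\inf g=0$, and we put $\theta=0$.
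- **Case G:** $g\ge\theta\Lambda_0$ for some $\theta>0$.

A *control from* $(t,x)\in(0,\infty)\times E$ consists of a filtered probability space, independent Brownian motions $W^i$ for that filtration, and progressively measurable processes $\alpha^i$ such that
$$a_i(s):=\tfrac12\mathbb E\int_0^s|\alpha^i_r|^2dr<\infty\qquad(s\le t,\ i\ge1).$$
Its state is the $\mathbb R^{\mathbb N}$-valued process $X_s=x+\int_0^s\alpha_rdr+\sqrt2W_s$. Since $S<\infty$, $W$ has continuous paths in $E$. Write $\tau=t-s$ and
$$c_i(s)=q_i\big(a_i(s)-\ell_i(t)+\ell_i(\tau)\big),\qquad K_N=\sum_{i\le N}c_i(t).$$
Put $\beta^i_s=\alpha_s^i+\lambda_iX^i_s/(1+\lambda_i\tau)$. Itô's formula gives
$$c_i(s)+\frac{\mathbb E|X^i_s|^2}{2(1+\lambda_i\tau)}=\frac{x_i^2}{2(1+\lambda_it)}+\frac{q_i}2\,\mathbb E\int_0^s|\beta^i_r|^2dr. \tag{3}$$

**Lemma 5 (tails).** *Fix $T$. There are $\varepsilon_d\to0$ and $C_T$, depending only on $A,T,\theta$, with the following property. Let $0<s\le t\le T$ and $N\le\infty$, and let $F\ge\theta\Lambda_\tau(\Pi_NX_s)$ be integrable. Then $\sum_{d<i\le N}c_i(s)^-\le\varepsilon_d(1+\mathbb EF)$. Consequently,*
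$$\sum_{i\le N}c_i(s)+\mathbb EF\ge\sum_{i\le d}c_i(s)+(1-\varepsilon_d)\mathbb EF-\varepsilon_d\qquad(d\le N), \tag{4}$$
$$\sum_{i\le N}c_i(s)+\mathbb EF\ge\tfrac12\mathbb EF-C_T. \tag{5}$$

*Proof.* In Case L the hypothesis means $F\ge0$, and we take $\varepsilon_d=\sum_{i>d}q_i\ell_i(T)$.

In Case G put $k=\lambda_i/(1+\lambda_i\tau)$ and
$$w(r,y)=-2\log\mathbb E\big[(1+k(y+\sqrt2W^i_r)^2)^{-1}\big].$$
By the Cole–Hopf transformation, $w_r-w_{yy}+\frac12w_y^2=0$, and $w_y$ is bounded. Itô's formula gives
$$w(s,x_i)\le a_i(s)+2\,\mathbb E\log(1+k|X_s^i|^2).$$
Bounding the Gaussian density by $(4\pi s)^{-1/2}$, we get
$$w(s,x_i)\ge\log\max(1,ks)\ge\log(1+ks)-\log2=\ell_i(t)-\ell_i(\tau)-\log2.$$
Now sum with weights $q_i$ and apply Jensen's inequality with weights $q_i/S_d$:
$$\sum_{d<i\le N}c_i(s)^-\le S_d\log2+2S_d\,\mathbb E\log\big(1+|\Pi_NX_s|_\tau^2/S_d\big).$$
The last logarithm is at most $\log(1+1/S_d)+F/\theta$. This proves the first claim, and (4) follows.

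For (5), fix $d$ with $\varepsilon_d\le\frac12$ and use $c_i(s)\ge-q_i\ell_i(T)$ for $i\le d$. ∎

For admissible $g$ we can therefore define
$$J=K_\infty+\mathbb Eg(X_t),\qquad V(t,x)=\inf J,$$
with $J=+\infty$ if $\mathbb Eg(X_t)=\infty$. In Case L, $V+\kappa_\infty$ is the right side of (1).

The next lemma uses Föllmer's drift [8]. Its construction by the Riesz theorem follows Léonard [9]. Put
$$\eta(p)=-2q_1\big[p\log p+(1-p)\log(1-p)\big]\le2q_1\log2.$$

**Lemma 6 (conditioning).** *Take a control and an event $\Gamma$ of probability $p>0$. Under $\mathbb P(\cdot\mid\Gamma)$, the same process $X$ is the state of a control, whose quantities we mark with a superscript $\Gamma$. For finite $N$,*
$$pK_N^\Gamma+(1-p)K_N^{\Gamma^c}\le K_N+\eta(p). \tag{6}$$
*This holds without (L) or (G).*

*Proof.* We may assume $p<1$. Let $\xi$ be a bounded elementary adapted process with finitely many nonzero coordinates, and let $I(\xi)=\int_0^t\langle\xi,dW\rangle$. Then $\mathbb E^\Gamma\exp(I(\xi)-\frac12\int|\xi|^2)\le1/p$. Apply Jensen's inequality and optimise over multiples of $\xi$ to get
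$$|\mathbb E^\Gamma I(\xi)|^2\le2\log(1/p)\;\mathbb E^\Gamma\!\int_0^t|\xi|^2.$$
By the Riesz theorem there is a predictable $H$-valued process $\nu$ with
$$\mathbb E^\Gamma I(\xi)=\mathbb E^\Gamma\!\int_0^t\langle\xi,\nu\rangle,\qquad \mathbb E^\Gamma\!\int_0^t|\nu|^2\le2\log(1/p).$$
Under the conditioned measure, the coordinates of $W-\int\nu$ are continuous martingales with brackets $\delta_{ij}s$. By Lévy's theorem they are independent Brownian motions. The new drift of $X$ is $\alpha+\sqrt2\nu$.

Put $L_i=\frac12\int_0^t|\alpha^i|^2+\sqrt2\int_0^t\alpha^idW^i$, so that $\mathbb EL_i=a_i(t)$. By density, $\mathbb E^\Gamma\int\alpha^idW^i=\mathbb E^\Gamma\int\alpha^i\nu^i$. Hence
$$a_i^\Gamma(t)=\mathbb E^\Gamma L_i+\mathbb E^\Gamma\!\int_0^t|\nu^i|^2.$$
Average this identity and the one for $\Gamma^c$ with weights $p$ and $1-p$. Then multiply by $q_i\le q_1$ and sum over $i\le N$. ∎

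In Cases L and G we can apply (5) to the control conditioned on $\Gamma^c$. For integrable $F\ge\theta\Lambda_0(\Pi_NX_t)$ this gives
$$p\,(K_N^\Gamma+\mathbb E^\Gamma F)\le K_N+\mathbb EF+\eta(p)+(1-p)C_T. \tag{7}$$
Taking $F=g(X_t)$ and $N\to\infty$ shows that, if $J<\infty$,
$$J^\Gamma<\infty,\qquad J^\Gamma\le J+o(1)\quad\text{as }\mathbb P(\Gamma)\to1. \tag{8}$$

**Lemma 7 (steering into a ball).** *For each $r>0$ there is a function $\omega_r$, bounded on bounded intervals, with $\omega_r(0+)=0$ and the following property. For all $t>0$, $x\in E$ and $y\in H$, some control from $(t,x)$ satisfies*
$$|X_t-y|\le r\ \text{ a.s.},\qquad K_N\le\frac{\|x-y\|^2}{2t}+\omega_r(t)\ \text{ for all finite }N.$$

*Proof.* Let $U$ be the state of the control from $(t,0)$ defined by the linear feedback $\beta=0$. The $U_t^i$ are independent centred Gaussians with variances $2t/(1+\lambda_it)$. These variances increase with $t$, and their sum is finite and tends to $0$ as $t\to0$. Hence $\Gamma=\{|U_t|\le r\}$ has probability $p(t)>0$, which is nonincreasing in $t$ and satisfies $p(0+)=1$.

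By (3),
$$K_N=-\tfrac12\mathbb E|\Pi_NU_t|^2,\qquad K_N^{\Gamma^c}\ge-\tfrac12\mathbb E^{\Gamma^c}|\Pi_NU_t|^2.$$
So (6) gives $K_N^\Gamma\le\eta(p(t))/p(t)=:\omega_r(t)$.

Start the conditioned control at $x$ and add the constant drift $(y-x)/t$. The endpoint is $y+U_t$. The cross terms in the energy vanish, since $\mathbb E^\Gamma U_t=0$ by symmetry. ∎

We also need the verification identity. Let $w$ be a regular solution of (HJ), let $s<t$, and suppose $\int_0^s\|\alpha\|^2<\infty$ a.s. Then
$$w(t-s,X_s)+\tfrac12\int_0^s\|\alpha\|^2=w(t,x)+\tfrac12\int_0^s\|\alpha+A\nabla w\|^2+\sqrt2\int_0^s\langle\nabla w,dW\rangle, \tag{9}$$
where $\nabla w$ is evaluated at $(t-r,X_r)$. To see this, apply Itô's formula to $w(t-r,\Pi_NX_r)$ and let $N\to\infty$. For each path, the set $\{\Pi_NX_r:r\le s,\ N\le\infty\}$ is compact in $E$, so the derivatives of $w$ converge uniformly along the path. Then use (HJ) and complete the square.

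## 3. Dimension-free estimates

Let $f\in C^\infty(H_N)$ have bounded derivatives of every positive order. We use the standard fact that (HJ) on $H_N$ has a smooth solution $v$ with datum $f$, whose spatial derivatives of positive order are bounded on $[0,T]\times H_N$ for each $T$. The maximum principle bounds $\nabla v$, and parabolic regularity [10] bounds the higher derivatives. For such $v$, identity (9) holds up to $s=t$.

The *optimal process* from $(t,x)$ is the $H_N$-valued solution of
$$dX_s=-A\nabla v(t-s,X_s)\,ds+\sqrt2\,\Pi_NdW_s,\qquad X_0=\Pi_Nx.$$
Put $P_s=\nabla v(t-s,X_s)$, $Z_s=D^2v(t-s,X_s)$ and $h_s=\frac12\|P_s\|_*^2$. Apply Itô's formula, using (HJ) and its first two spatial derivatives:
$$v(t-s,X_s)=v(t,x)-\int_0^sh_r\,dr+\sqrt2\int_0^s\langle P_r,dW_r\rangle, \tag{10}$$
$$dP_s=\sqrt2\,Z_s\,dW_s,\qquad \frac d{ds}\mathbb EZ_s=\mathbb E[Z_sAZ_s]\ge0. \tag{11}$$
It follows that
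$$D(s):=\tfrac12\mathbb E\|P_s-P_0\|_*^2=\mathbb Eh_s-h_0=\operatorname{Tr}(\mathbb EZ_s-Z_0)=\|\mathbb EZ_s-Z_0\|_1, \tag{12}$$
and $D$ is nondecreasing. This identity lets the oscillation of the gradient control the Hessian in trace norm.

**Lemma 8.** *At the point $(t,x)$:*

(a) *$D^2v\le A^{-1}/t$, $\ \partial_tv\le\Delta v\le S/t$, and $\|D^2v\|_1\le2S/t-\partial_tv$.*

(b) *$\sum_{i>d}\partial_{ii}v\ge-S_d/s-D(s)$ for $d\ge0$ and $0<s\le t$.*

(c) *If $0<\sigma\le t$ and $v(t-\sigma,\cdot)\ge m$, then*
$$\mathbb Eh_s\le\frac{v-m}{\sigma-s}\quad(0\le s<\sigma),\qquad \partial_tv\ge-\frac{(\sqrt S+\sqrt{v-m})^2}\sigma.$$

*Proof.* (a) Let $\xi\ne0$ and $z(s)=\mathbb E\langle Z_s\xi,\xi\rangle$. By (11) and Cauchy–Schwarz, $z'\ge z^2/\|\xi\|^2$. Since $z$ is finite on $[0,t]$, this forces $z(0)\le\|\xi\|^2/t$. The other claims follow from (HJ) and
$$\|Z_0\|_1\le S/t+\operatorname{Tr}(A^{-1}/t-Z_0).$$

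(b) Let $y(s)=\sum_{i>d}\mathbb EZ_s^{ii}$. Then $y'\ge\sum_{i>d}\lambda_i\mathbb E|Z^{ii}_s|^2\ge y^2/S_d$. If $y(s)<0$, integrating $(-1/y)'\ge1/S_d$ over $[0,s]$ gives $y(s)\ge-S_d/s$. This bound is trivial if $y(s)\ge0$. Finally, $y(0)\ge y(s)-D(s)$ by (12).

(c) By (10), $\int_0^\sigma\mathbb Eh_r\,dr\le v-m$, and $\mathbb Eh_r$ is nondecreasing. This gives the first bound. By (b) with $d=0$,
$$\partial_tv=\Delta v-h_0\ge-\frac Ss-\mathbb Eh_s\ge-\frac Ss-\frac{v-m}{\sigma-s}.$$
Optimise over $s\in(0,\sigma)$. ∎

## 4. Existence and regularity

In this section $g$ is continuous, coercive and normalised as in Case L or G. Weak lower semicontinuity is not assumed.

An *approximating sequence* consists of functions $f_N\in C^\infty(H_N)$, with bounded derivatives of positive order, such that
$$\max\{\theta\Lambda_0,\min(g,N)\}\le f_N\le g+1/N\quad\text{on }H_N.$$
Such sequences exist. On $H_N$, the function $\max\{\theta\Lambda_0,\min(g,k)\}$ is the sum of a Lipschitz function and a compactly supported continuous function. Mollify it with uniform error at most $1/(2k)$, add $1/(2k)$, and call the result $f_{N,k}$. Any choice of $k_N\ge N$ gives an approximating sequence $(f_{N,k_N})_N$.

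Fix an approximating sequence. Let $v^N$ be the solution with datum $f_N$, and put $u^N=v^N-\kappa_N$. By (9), every control satisfies
$$u^N(t,x)\le K_N+\mathbb Ef_N(\Pi_NX_t), \tag{13}$$
with equality for the optimal process. Hence (5) and Lemma 7 give, for $t\le T$, $y\in H$ and $r>0$,
$$-C_T\le u^N(t,x)\le\sup_{|z-\Pi_Ny|\le r}g(z)+\frac1N+\frac{\|x-y\|^2}{2t}+\omega_r(t). \tag{14}$$

**Proposition 9.** *Every subsequence of $(u^N)$ has a further subsequence that converges in $C^{1,2}$ to a regular solution of (R).*

*Proof.* **Step 1: values.** In (14) take $y=0$, and take $r$ so small that the supremum is finite. Note that
$$\kappa_N'(t)\le S/t,\qquad \kappa_N(t)-\kappa_N(t')\le S\log(t/t')\quad(0<t'\le t).$$
Apply Lemma 8 with $\sigma=t/2$ and $m=\kappa_N(t/2)-C_T$. For $t$ in a compact subset of $(0,\infty)$ we obtain, uniformly in $N$,
$$|u^N|+|\partial_tu^N|+\|\nabla u^N\|_*^2+\|D^2u^N\|_1\le C(1+\|x\|^2). \tag{15}$$
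Since $E$ is separable, a subsequence converges uniformly on compact sets to a continuous function $u$. We work along this subsequence.

Let $(t_N,x_N)\to(t,x)$ in $(0,\infty)\times E$. We shall show that the derivatives of $u^N$ at $(t_N,x_N)$ converge to limits that depend only on $(t,x)$. This implies that the limits are continuous and that the convergence is uniform on compact sets. We may assume $x_N\in H_N$. Let $X,P,Z,h,D$ refer to the optimal process for $v^N$ from $(t_N,x_N)$.

**Step 2: gradients.** By (15), for $|r|\le1$,
$$|u^N(t_N,x_N+re_i)-u^N(t_N,x_N)-r\,\partial_iu^N(t_N,x_N)|\le Cr^2.$$
So $\partial_iu(t,x)$ exists and is the limit of $\partial_iu^N(t_N,x_N)$.

It remains to prove that the gradients are precompact in $E^*$. Since $P$ is a martingale,
$$t_NA\nabla u^N(t_N,x_N)=x_N-\mathbb EX_{t_N}.$$
It therefore suffices to show that $(\mathbb EX_{t_N})_N$ is precompact in $E$. Lemma 8(c), with $\sigma=t_N-\tau/2$, gives
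$$\mathbb Eh_{t_N-\tau}\le\frac2\tau\Big(C+S\log\frac{2t_N}\tau\Big).$$
The square root of the right side is integrable at $\tau=0$. By Minkowski's inequality, $\mathbb E\|X_{t_N}\|^2\le C$.

Also $\mathbb Ef_N(X_{t_N})\le C$, by (5) and equality in (13). Since $f_N\ge\min(g,N)$ and $g$ is coercive,
$$\lim_{R\to\infty}\limsup_N\mathbb P(|X_{t_N}|>R)=0.$$
Precompactness now follows from
$$\|(1-\Pi_d)\mathbb EX_{t_N}\|\le R\sqrt{q_{d+1}}+C\,\mathbb P(|X_{t_N}|>R)^{1/2}.$$
Thus $\nabla u^N(t_N,x_N)\to p:=(\partial_iu(t,x))_i$ in $E^*$.

**Step 3: entries of the Hessian.** From now on, $o(1)$ denotes a quantity whose size tends to $0$ when we take first $\limsup_N$ and then $s\to0$.

By Step 2 and (15), for each $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\|\nabla u^N(t',y)-p\|_*\le\varepsilon+C_\varepsilon\|y-x\| \tag{16}$$
for all $y\in E$, all $t'$ close enough to $t$, and all large $N$.

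Put $B_s=x_N+\sqrt2\,\Pi_NW_s$. By (15) and Gronwall's lemma, both $X_s-x_N$ and $B_s-x_N$ are $O(\sqrt s)$ in $L^4(\Omega;E)$ for small $s$, uniformly in $N$. By (16), $P_r=p+o(1)$ in $L^4(\Omega;E^*)$, uniformly for $r\le s$. The same holds for $\nabla u^N(t_N-s,\cdot)$ on the segment from $X_s$ to $B_s$. In particular,
$$D(s)=o(1). \tag{17}$$

Since $B_s-X_s=\int_0^sAP_r\,dr$, we obtain in $L^2(\Omega)$
$$v^N(t_N-s,B_s)-v^N(t_N-s,X_s)=s\|p\|_*^2+s\,o(1),\qquad \int_0^sh_r\,dr=\tfrac s2\|p\|_*^2+s\,o(1).$$
Thus (10) becomes, in $L^2(\Omega)$,
$$v^N(t_N-s,B_s)=v^N(t_N,x_N)+\tfrac s2\|p\|_*^2+\sqrt2\int_0^s\langle P_r,dW_r\rangle+s\,o(1). \tag{18}$$

Fix $i,j$ and let
$$Q_s=W_s^iW_s^j-s\delta_{ij}=\int_0^s(W^idW^j+W^jdW^i).$$
This variable is centred, and its $L^2$ norm is at most $\sqrt2\,s$. By Itô's isometry, (11) and (12),
$$\begin{aligned}\mathbb E\Big[Q_s\sqrt2\int_0^s\langle P,dW\rangle\Big]&=\sqrt2\int_0^s\mathbb E[P_r^jW_r^i+P^i_rW^j_r]\,dr\\&=4\int_0^s\!\!\int_0^r\mathbb EZ^{ij}_\rho\,d\rho\,dr=2s^2\big(Z_0^{ij}+O(D(s))\big).\end{aligned}$$
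Multiply (18) by $Q_s$, take expectations and use (17):
$$\partial_{ij}u^N(t_N,x_N)=\frac1{2s^2}\mathbb E\big[u^N(t_N-s,B_s)Q_s\big]+o(1).$$
For fixed $s$, the expectation tends to $\mathbb E[u(t-s,x+\sqrt2W_s)Q_s]$, by (15) and dominated convergence. Hence the left side is a Cauchy sequence, and its limit depends only on $(t,x)$.

**Step 4: trace norm.** By Lemma 8(a), the operators
$$M_N=A^{-1}/t_N-D^2u^N(t_N,x_N)$$
are nonnegative. Their traces are bounded and their entries converge. By Lemma 8(b),
$$\sum_{i>d}M_N^{ii}\le\frac{S_d}{t_N}+\frac{S_d}s+D(s).$$
Let $N\to\infty$, then $d\to\infty$, then $s\to0$. By (17), $\lim_d\limsup_N\sum_{i>d}M_N^{ii}=0$.

For $M\ge0$, the Cauchy–Schwarz inequality for Hilbert–Schmidt operators gives
$$\|M-\Pi_dM\Pi_d\|_1\le2\Big(\operatorname{Tr}M\sum_{i>d}M^{ii}\Big)^{1/2}.$$
So $M_N$ converges in trace norm. Finally,
$$\partial_tu^N=\Delta u^N-\tfrac12\|\nabla u^N\|_*^2-\kappa_N'$$
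converges too. Passing to the limit in the fundamental theorem of calculus along segments identifies these continuous limits as the derivatives of $u$. Thus $u$ is regular and solves (R). ∎

**Proposition 10.** *Let $u$ be a limit as in Proposition 9.*

(a) *If $g_*$ is admissible and $0\le g_*\le g$, then $u$ satisfies (I1) with datum $g_*$.*

(b) *If $g$ is admissible, then $u$ satisfies (I2⁺).*

(c) *On each strip $u$ is bounded below. In Case G, $u\ge c\Lambda_t-C$ there for some $c>0$.*

*Proof.* (a) Suppose $t_n\to0$, $x_n\to x$ in $E$, and $u(t_n,x_n)\to L<\infty$. Choose $N_n\ge n$ with $u^{N_n}(t_n,x_n)\to L$. Let $X^n$ be the corresponding optimal processes, and let $F_n=f_{N_n}(X^n_{t_n})$. By (4), for each $d$,
$$\limsup_n\Big[\sum_{i\le d}q_ia_i^n(t_n)+(1-\varepsilon_d)\mathbb EF_n\Big]\le L+\varepsilon_d.$$
So each $a_i^n(t_n)$ is bounded in $n$, and each coordinate of $X^n_{t_n}$ tends to $x_i$ in $L^2$. The function $g_*$ is lower semicontinuous on $\mathbb R^{\mathbb N}$, and $F_n\ge\min(g_*(X^n_{t_n}),N_n)$. Fatou's lemma gives $\liminf\mathbb EF_n\ge g_*(x)$. Letting $d\to\infty$ yields $g_*(x)\le L$.

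(b) By (14), for all $y\in H$ and $r>0$,
$$u(t,x)\le\sup_{|z-y|\le2r}g(z)+\frac{\|x-y\|^2}{2t}+\omega_r(t). \tag{19}$$
Suppose $x\in H$, $t_n\to0$ and $|x_n-x|_{t_n}\to0$. Put $y_n=x+(1+t_nA)^{-1}(x_n-x)$. Then
$$|y_n-x|^2+\|x_n-y_n\|^2/t_n=|x_n-x|_{t_n}^2\to0.$$
Use (19) with $y=y_n$, let $n\to\infty$, and then let $r\to0$. This gives $\limsup u(t_n,x_n)\le g(x)$. Since $x_n\to x$ in $E$, part (a) gives the matching lower bound.

(c) The first claim follows from (14). In Case G, take the optimal process for $v^N$ from $(t,x)$, with $t\le T$. Put $F=f_N(X_t)$ and $b=u^N(t,x)+C_T+1\ge1$. By (5), $\mathbb EF\le2b$, so $\Gamma=\{F\le4b\}$ has probability at least $\frac12$.

By (7), $K_N^\Gamma\le Cb$. On $\Gamma$ we have $|X_t|^2\le e^{4b/\theta}$. Summing (3) for the conditioned control gives
$$|\Pi_Nx|_t^2\le2K_N^\Gamma+\mathbb E^\Gamma|X_t|^2\le2Cb+e^{4b/\theta}.$$
Hence $\Lambda_t(\Pi_Nx)\le C'b$. Let $N\to\infty$. ∎

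## 5. Uniqueness

Let $g$ be admissible. If $u$ solves (R), then $w=u+\int_1^t\gamma$ solves (HJ). Note also that
$$\int_{t-s}^t\gamma=\sum_iq_i\big(\ell_i(t)-\ell_i(t-s)\big).$$

**Lemma 11.** *Let $w$ be a regular solution of (HJ), bounded below on $[\tau,t]\times E$ for every $\tau>0$. For $x\in E$ and $\delta>0$ there is an adapted process $X_s=x+\int_0^s\alpha+\sqrt2W_s$, defined for $s<t$, such that*
$$\mathbb E\Big[\tfrac12\int_0^s\|\alpha\|^2+w(t-s,X_s)\Big]\le w(t,x)+\delta\qquad(s<t).$$
*This holds without (L) or (G).*

*Proof.* The map $-A\nabla w$ is continuous with values in $E$. As in Lasota–Yorke [11], a locally Lipschitz partition of unity gives a locally Lipschitz map $b$ with $\|b+A\nabla w\|^2\le2\delta/t$ everywhere.

Solve $dX=b(t-s,X)\,ds+\sqrt2\,dW$ pathwise, up to its maximal time $\zeta\le t$, and put $\alpha_s=b(t-s,X_s)$. If $\zeta<t$, then $\int_0^\zeta\|\alpha\|^2=\infty$. Otherwise $X$ would have a limit at $\zeta$ and could be continued.

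Let $\rho_n$ be the first time at which $\int_0^\cdot\|\alpha\|^2$ reaches $n$, or $t$ if there is no such time. Fix $s<t$. The stochastic integral in (9), stopped at $s\wedge\rho_n$, has bounded bracket. So the asserted inequality holds at $s\wedge\rho_n$. The lower bound on $w$ then gives $\mathbb P(\rho_n\le s)\le C_s/n$. Hence $\zeta=t$ a.s., and Fatou's lemma removes the stopping. ∎

In particular, suppose that $\phi$ is a regular solution of (HJ), bounded below on strips and satisfying (I1). The energy in Lemma 11 is then bounded as $s\to t$, so $X_s$ converges in $E$ a.s. By (I1) and Fatou's lemma, we obtain a control with
$$\mathbb E\Big[\tfrac12\int_0^t\|\alpha\|^2+g(X_t)\Big]\le\phi(t,x)+\delta. \tag{20}$$

**Proposition 12.** *In Case L, every solution $\phi$ in the class of Theorem 1 equals $V+\kappa_\infty$.*

*Proof.* Inequality (20) gives $\phi\ge V+\kappa_\infty$.

For the converse, take a control from $(t,x)$ with $J<\infty$. Its paths are continuous in $E$, and $X_t\in H$ a.s. By (I2), $\phi(1/n,X_t)\to g(X_t)$ a.s. By tightness and Egorov's theorem, there are events $\Gamma$ of probability arbitrarily close to $1$ on which this convergence is uniform and all paths stay in one compact subset of $E$.

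Apply (9) to the conditioned control on $[0,t]$, with horizon $t+1/n$. The gradient of $\phi$ is bounded along its paths, so
$$\phi(t+1/n,x)\le K^\Gamma_\infty+\kappa_\infty(t)+\mathbb E^\Gamma\phi(1/n,X_t).$$
Letting $n\to\infty$ gives $\phi(t,x)\le J^\Gamma+\kappa_\infty(t)$. Now use (8). ∎

**Proposition 13.** *In Case G, every solution $u$ in the class of Theorem 3 equals $V$.*

*Proof.* **Lower bound.** Fix $(t,x)$. After decreasing $\theta$, we may assume that $u(\tau,\cdot)+C_0\ge\theta\Lambda_\tau$ for $0<\tau\le t$. Lemma 11 gives a process such that, with $F_s=u(t-s,X_s)+C_0$,
$$\sum_ic_i(s)+\mathbb EF_s\le u(t,x)+C_0+\delta\qquad(s<t).$$
Inequality (4) involves the control only up to time $s$, so it applies and gives
$$\sum_{i\le d}c_i(s)+(1-\varepsilon_d)\mathbb EF_s-\varepsilon_d\le u(t,x)+C_0+\delta. \tag{21}$$
Hence every $a_i(t)$ is finite. We therefore have a control, and $X_s\to X_t$ coordinatewise.

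We claim that $\liminf_{s\to t}F_s\ge g(X_t)+C_0$ a.s. Fix a path and a sequence $s_n\to t$ along which $F_{s_n}$ is bounded. Then $|X_{s_n}|_{t-s_n}$ is bounded. The inequality
$$\|(1-\Pi_d)y\|^2\le(q_{d+1}+\tau)|y|_\tau^2$$
shows that $X_{s_n}\to X_t$ in $E$, and (I1) proves the claim.

In (21), let $s\to t$ using Fatou's lemma, and then let $d\to\infty$. This gives $J\le u(t,x)+\delta$, so $V\le u$.

**Upper bound.** By (8), it suffices to show that $u(t,x)\le J$ for controls with $J<\infty$ and $X_t$ bounded in $H$. For such a control, (3) shows that $b_i:=q_i\mathbb E\int_0^t|\beta^i|^2$ is summable. By the definition of $\beta$,
$$\frac{X_s^i}{1+\lambda_i\tau}=\frac{x_i}{1+\lambda_it}+\int_0^s\frac{\beta^i_r\,dr+\sqrt2\,dW^i_r}{1+\lambda_i(t-r)}.$$
Since $\int_\tau^t(1+\lambda_ir)^{-2}dr\le q_i/(1+\lambda_i\tau)$, we obtain
$$\frac{\mathbb E|X_s^i|^2}{1+\lambda_i\tau}\le3\Big(\frac{x_i^2}{1+\lambda_it}+b_i+2q_i\Big).$$
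The right side is summable and does not depend on $s$. By (3) and dominated convergence,
$$\mathbb E\int_0^s\|\alpha\|^2<\infty\ \ (s<t),\qquad \lim_{s\to t}\sum_ic_i(s)=K_\infty,\qquad \lim_{s\to t}\mathbb E|X_s-X_t|_{t-s}^2=0. \tag{22}$$

By (I2⁺), there is a sequence $s_n\uparrow t$ with $u(t-s_n,X_{s_n})\to g(X_t)$ a.s. Choose an event $\Gamma$, of probability close to $1$, on which this convergence is uniform and, for each $n$, the paths on $[0,s_n]$ stay in one compact subset of $E$.

The conditioned control has finite cost and bounded endpoint, so it also satisfies (22). By (9),
$$u(t,x)\le\sum_ic_i^\Gamma(s_n)+\mathbb E^\Gamma u(t-s_n,X_{s_n})\longrightarrow J^\Gamma.$$
We conclude by (8). ∎

## 6. Proofs of the theorems

**Theorems 1 and 3.** Propositions 9 and 10 give existence, with $\phi=u+\kappa_\infty$ in Case L. Propositions 12 and 13 give uniqueness and formula (1). Hence $u^N\to V$ in $C^{1,2}$ for every approximating sequence. The bounds (2) are limits of those in Lemma 8 with $\sigma=t$ and $m=0$.

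It remains to replace $v^N$ by $\phi^N$. The arguments for Case L also apply when $H$ has finite dimension: take $H_k=H$ for large $k$, so that all tail sums are eventually empty. Applied to $H_N$, they show that $\phi^N$ exists and is unique. They also show that $\phi^N$ is the $C^{1,2}$ limit, as $k\to\infty$, of the solutions $v^{N,k}$ with data $f_{N,k}$.

Let $(t_N,x_N)\to(t,x)$ with $t>0$. Choose $k_N\ge N$ so that $v^{N,k_N}$ and $\phi^N$, together with their derivatives, differ by at most $1/N$ at $(t_N,x_N)$. Since $(f_{N,k_N})$ is an approximating sequence, $\phi^N-\kappa_N$ and its derivatives at $(t_N,x_N)$ converge to $V$ and its derivatives at $(t,x)$. This is convergence in $C^{1,2}$. Under (L), we also have $\kappa_N\to\kappa_\infty$ in $C^1_{\rm loc}(0,\infty)$. ∎

**Theorem 2.** Normalise $g\ge0$. Suppose first that such a solution exists. By (20), there is a control with
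$$\sum_iq_ia_i(t)+\mathbb Eg(X_t)\le M<\infty.$$
The event $\Gamma=\{g(X_t)\le2M\}$ has probability at least $\frac12$. By coercivity, $|X_t|\le R$ on $\Gamma$, where $R$ depends only on $g$ and $M$. By (3), (6) and $a_i^{\Gamma^c}\ge0$,
$$\kappa_N(t)\le\sum_{i\le N}q_ia_i^\Gamma(t)+\frac{R^2}2\le2M+4q_1\log2+\frac{R^2}2$$
for every $N$. This implies (L), a contradiction.

Suppose next that $\phi^N(t,x)\le M-1$ for infinitely many $N$. The same argument in $H_N$ gives the same bound on $\kappa_N(t)$ for these $N$, which is again a contradiction. ∎

**Theorem 4.** The function $g$ is bounded on bounded sets, and hence bounded below. By coercivity,
$$\bar g(y)=\min\{\liminf g(y_k):y_k\rightharpoonup y\}.$$
As $y$ ranges over a bounded set, the minimising sequences can be taken in one bounded set. Translating these sequences shows that $\bar g$ is uniformly continuous on bounded sets. It is also coercive, so it is admissible. The bound $g\ge\theta\Lambda_0$ passes to $\bar g$, because $\Lambda_0$ is weakly lower semicontinuous.

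Let $u$ be a limit as in Proposition 9. By Proposition 10, it satisfies (I1) with datum $\bar g$, and it has the required lower bound on strips. Apply (19) along a minimising sequence $y_k\rightharpoonup y$, which converges strongly in $E$. For $y$ in a bounded set and $r\le1$ we get
$$u(t,x)\le\bar g(y)+\varrho(2r)+\frac{\|x-y\|^2}{2t}+\omega_r(t),$$
where $\varrho$ is the modulus of continuity of $g$ on a fixed ball. The proof of Proposition 10(b) now gives (I2⁺) with datum $\bar g$. Propositions 12 and 13 identify $u$. The passage from $v^N$ to $\phi^N$ is the same as above. ∎

## 7. Condition (I1) cannot be omitted

Assume (L) and let $g=\frac12|x|^2$. The solution of Theorem 1 is $\frac12|x|_t^2+\kappa_\infty(t)$. For $z\in E\setminus H$, put $\zeta_t=(1+tA)^{-1}z\in E^*$ and
$$w_z(t,x)=\frac12|x|_t^2-\frac{\langle\zeta_t,x\rangle^2}{2(1+|z|_t^2)}+\kappa_\infty(t)-\int_0^t\frac{|\zeta_s|^2}{1+|z|_s^2}\,ds.$$
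Differentiation shows that the first two terms together solve $\partial_tw+\frac12\|\nabla w\|_*^2=0$. The last two terms are the time integral of their Laplacian. So $w_z$ is a regular solution of (HJ). By Cauchy–Schwarz it is convex in $x$ and nonnegative.

As $t\to0$ we have $|z|_t\to\infty$. The second term therefore tends to $0$ for each $x\in\bigcup_NH_N$. It is a quadratic form bounded in absolute value by $\frac12|x|^2$, so it tends to $0$ uniformly on compact subsets of $H$. The integrand in the last term is at most $1$.

Thus $w_z$ is continuous on $[0,\infty)\times H$ and has datum $g$, yet it differs from the solution of Theorem 1. Prescribing the datum on $H$ alone does not give uniqueness, even among nonnegative convex classical solutions.

## References

1. C. Bertucci, J.-M. Lasry, P.-L. Lions, *A singular infinite-dimensional Hamilton–Jacobi–Bellman equation arising from a storage problem*, Math. Models Methods Appl. Sci. 35 (2025), 703–731; arXiv:2210.02780.
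2. F. Masiero, *Hamilton Jacobi Bellman equations in infinite dimensions with quadratic and superquadratic Hamiltonian*, arXiv:1007.1882.
3. F. Masiero, A. Richou, *HJB equations in infinite dimension with locally Lipschitz Hamiltonian and unbounded terminal condition*, arXiv:1312.0811.
4. F. de Feo, A. Święch, L. Wessels, *Stochastic optimal control in Hilbert spaces: $C^{1,1}$ regularity of the value function and optimal synthesis via viscosity solutions*, arXiv:2310.03181.
5. S. Tang, J. Zhou, *Optimal control of unbounded stochastic evolution systems in Hilbert spaces*, arXiv:2602.07793.
6. P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986), 153–201.
7. R. S. Hamilton, *A matrix Harnack estimate for the heat equation*, Comm. Anal. Geom. 1 (1993), 113–126.
8. H. Föllmer, *An entropy approach to the time reversal of diffusion processes*, Lecture Notes in Control and Inform. Sci. 69, Springer, 1985, 156–163.
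9. C. Léonard, *Girsanov theory under a finite entropy condition*, arXiv:1101.3958.
10. O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
11. A. Lasota, J. A. Yorke, *The generic property of existence of solutions of differential equations in Banach space*, J. Differential Equations 13 (1973), 1–12.
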